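\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\title{Sharp bounds for the discrete triangle maximal operator in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal average over equilateral triangles in $\Z^d$ maps $\ell^p\times\ell^\infty$ to $\ell^p$, for finite $p$, exactly when $d\ge5$ and $p>d/(d-2)$, and that it is of weak type at the critical exponent. The bounds of Anderson, Kumchev and Palsson and of Cook, Lyall and Magyar require $d\ge 9$ and a larger $p$, and the former authors had proposed $d\ge7$, $p>d/(d-3)$ as the optimal range. The main new ingredient is a moment estimate for the number of ways to complete a lattice vector to an equilateral triangle.
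\end{abstract}

\maketitle

\section{Introduction}

The model result on maximal averages over the lattice points of a curved surface concerns spheres. Put
\[ S_\lambda=\{u\in\Z^d:|u|^2=\lambda\},\qquad A_\lambda f(x)=\lambda^{1-d/2}\sum_{u\in S_\lambda}f(x-u),\qquad p_d=\frac d{d-2}. \]
Magyar, Stein and Wainger \cite{MSW} proved that $\sup_\lambda|A_\lambda f|$ is bounded on $\ell^p(\Z^d)$ when $d\ge5$ and $p>p_d$, and that both conditions are needed. At $p=p_d$, Ionescu \cite{Ion} proved a restricted weak type bound, which Lai and Liu \cite{LL} have recently strengthened to weak type.

This paper treats a surface of codimension three. Let
\[ \V_\lambda=\{(u,v)\in\Z^d\times\Z^d:|u|^2=|v|^2=|u-v|^2=\lambda\}, \]
and define
\[ T_\lambda(f,g)(x)=\frac1{\#\V_\lambda}\sum_{(u,v)\in\V_\lambda}f(x-u)g(x-v),\qquad T^*(f,g)=\sup_{\lambda}|T_\lambda(f,g)|, \]
the supremum being over those $\lambda\in\mathbb N$ with $\V_\lambda\ne\varnothing$. There are no such $\lambda$ when $d\le2$, and for $d\ge4$ they are the even integers. We say that $T^*$ is of \emph{type $(p,q;r)$} if it is bounded from $\ell^p(\Z^d)\times\ell^q(\Z^d)$ to $\ell^r(\Z^d)$.

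Anderson, Kumchev and Palsson \cite{AKP} proved that $T^*$ is of type $(p,\infty;p)$ when $d\ge9$ and $p>\max(\frac{32}{d+8},\frac{d+4}{d-2})$. They normalize by $\lambda^{d-3}$, which is comparable to $\#\V_\lambda$ for $d\ge7$. They conjectured that the optimal range is $d\ge7$, $p>d/(d-3)$, and obtained boundedness in that range from a hypothetical exponential sum estimate. Independently, Cook, Lyall and Magyar \cite{CLM} obtained the range $p>\frac m{m-1}p_d$ for integers $m\ge2$ with $d\ge2m+5$, and noted that $p>p_d$ is necessary for $d\ge7$. We find the exact range in all dimensions. It is larger than the conjectured one in both $d$ and $p$.

\begin{theorem}\label{thm1}
Let $d\ge5$. Then $T^*$ is of type $(p,\infty;p)$ if and only if $p>p_d$, and it is bounded from $\ell^{p_d}\times\ell^\infty$ to $\ell^{p_d,\infty}$. When $d=3$ or $4$, it is not of type $(p,\infty;p)$ for any finite $p$.
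\end{theorem}

\begin{cor}
Let $d\ge5$. Then $T^*$ is of type $(p,q;r)$ for all $r>p_d$ and all $p,q\in[1,\infty]$ with $\frac1p+\frac1q\ge\frac1r$.
\end{cor}

The three-dimensional circle method of \cite{AKP} needs $d\ge7$ for the absolute convergence of its singular series. We proceed differently. As in \cite{CLM}, we view $T_\lambda(f,1)$ as a spherical average in which $u$ is weighted by the number of triangles that contain it, and we bound moments of the weight. In \cite{CLM} the available moments are limited by the dimension. We obtain all moments for $d\ge6$, and all moments below the sixth for $d=5$.

Some notation is needed to state this. Let $S_D^*$ be the set of primitive vectors in $S_D$. For $u\in S_D^*$, put
\[ L_u=\Z^d\cap u^\perp,\qquad r_u(m)=\#\{v\in L_u:|v|^2=m\}. \]
Two vectors of $S_D^*$ belong to the same \emph{class} if they lie in the same $O_d(\Z_p)$-orbit for every prime $p$. There are $O(1)$ classes. We give each class $\cC$ the uniform probability measure, with expectation $\E_\cC$. When $d\ge6$ let $D_\flat=D$. When $d=5$ let $D_\flat$ be $D$ divided by the largest power of $4$ that divides it. Finally, put
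\[ Z=Z(k,D)=k^{(d-3)/2}D_\flat^{(d-4)/2}. \]
Apart from local factors, this is the expected size of $r_u(kD)$.

\begin{theorem}\label{thm2}
Let $d\ge5$ and $1\le s<\infty$, with $s<6$ if $d=5$. There is an $\eta=\eta(d,s)>0$ such that, for all $k,D\in\mathbb N$ and every class $\cC\subseteq S_D^*$,
\[ \big\|r_u(kD)-\E_\cC\, r_u(kD)\big\|_{L^s(\cC)}\lesssim Z^{1-\eta}. \]
\end{theorem}

Bounds for representation numbers that are uniform in the lattice have been obtained by estimating Petersson norms in terms of short vectors of dual lattices; see Sardari \cite{Sar1}, Rouse \cite{Rou}, Waibel \cite{Wai} and the work of Blomer cited there. We also pass to the dual lattice. However, we keep the error term as a sum over short dual vectors with coefficients independent of $u$, and then average over $u$. For $d=5$ we also need a variance bound. Its proof is a version of Linnik's ergodic method (see \cite{EMV}) and, like Sardari's variance bounds \cite{Sar2}, it uses the Ramanujan bound for holomorphic cusp forms.

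Theorem \ref{thm2} allows us to compare $T^*$ with the spherical maximal function. For $h\in\mathbb N$ with odd part $h_o$, let
\[ \omega(h)=h^{-1/2}h_o^{-1},\qquad A^*_{h}f(x)=\sup_{D}D^{1-d/2}\sum_{u\in S_D}|f(x-hu)|. \]
Note that $\sum_h\omega(h)<\infty$.

\begin{theorem}[Comparison with spheres]\label{thm3}
Let $d\ge5$. There are an exponent $p_1<p_d$ and a sublinear operator $E^*$, bounded on $\ell^p(\Z^d)$ for every $p>p_1$, such that pointwise
\[ T^*(f,1)\lesssim\sum_{h=1}^\infty\omega(h)A_h^*f+E^*f. \]
\end{theorem}

Section \ref{s2} collects facts about quadratic lattices. In Section \ref{s3} we deduce Theorems \ref{thm1} and \ref{thm3} from Theorem \ref{thm2} and a maximal inequality for weighted spherical averages, which is proved in Section \ref{s4}. Theorem \ref{thm2} is proved in Section \ref{s5} for $d\ge6$ and in Section \ref{s6} for $d=5$. Section \ref{s7} discusses the normalization and what remains open.

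\section{Background material}\label{s2}

From now on $d\ge5$ unless stated otherwise, so that $\#S_\lambda\asymp\lambda^{d/2-1}$. Implied constants may depend on $d$, on Lebesgue exponents, and on an arbitrarily small $\eps>0$. We write $e(x)=\exp(2\pi ix)$ and $(a,b)=\gcd(a,b)$. Lattices are positive definite, $\det$ denotes the Gram determinant, and a lattice is integral if all its inner products are integers.

\subsection{Embedding numbers}

For an integral lattice $\Lambda$ of rank $l<d$, let $R(\Lambda)$ be the number of isometric embeddings $\Lambda\to\Z^d$, and $R^*(\Lambda)$ the number of primitive ones. Siegel's formula \cite{Sie} gives
\begin{equation}\label{siegel}
R(\Lambda)\lesssim(\det\Lambda)^{(d-l-1)/2}\prod_p\sigma_p(\Lambda),
\end{equation}
where $\sigma_p$ is the local density, and the same holds for $R^*$ with the primitive densities $\sigma_p^*$. For $d\le8$ the genus of $\Z^d$ consists of one isometry class, and the two sides of \eqref{siegel} are proportional. We have
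\begin{equation}\label{prim}
\sigma_p(\Lambda)=\sum_{\Lambda'}[\Lambda':\Lambda]^{l+1-d}\sigma_p^*(\Lambda'),
\end{equation}
the sum being over integral overlattices of $p$-power index. We use the following standard facts, which come from counting points over $\mathbb F_p$ and Hensel's lemma (see \cite[Chapters 5 and 6]{Kit}).
\begin{itemize}
\item[(a)] $\sigma_p^*(\Lambda)\lesssim1$ for all $p$, and $\prod_{p\nmid2\det\Lambda}\sigma^*_p(\Lambda)\lesssim\log(2\det\Lambda)$.
\item[(b)] If $\Lambda$ embeds primitively in $\Z_2^d$, then $\sigma_2^*(\Lambda)\gtrsim1$.
\item[(c)] If $l=2$ and $p$ is odd, then $\sigma_p^*(\Lambda)\gtrsim1$ and $\sigma_p^*(\Lambda)=1+O(p^{-1})$. The error is $O(p^{-2})$ when $p\nmid\det\Lambda$.
\end{itemize}

\begin{lemma}\label{l1}
\begin{itemize}
\item[(i)] $R^*(\Lambda)\lesssim(\det\Lambda)^{(d-l-1)/2+\eps}$.
\item[(ii)] If $l=2$, then $R(\Lambda)\lesssim(\det\Lambda)^{(d-3)/2+\eps}$.
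\item[(iii)] If $d=5$, $l=3$, and $x\in\Lambda$ satisfies $x\cdot\Lambda=a\Z$ with $a\ge1$, then $R(\Lambda)\lesssim a(\det\Lambda)^{1/2+\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (a). Next, $R(\Lambda)$ is the sum of $R^*(\Lambda')$ over the integral overlattices $\Lambda'$, and if $[\Lambda':\Lambda]=i$, then $\det\Lambda=i^2\det\Lambda'$. A lattice of rank two has $\sum_{b\mid i}b\lesssim i^{1+\eps}$ overlattices of index $i$. This gives (ii).

For (iii) it suffices to show that there are $O(ai^{1+\eps})$ integral overlattices of index $i$. We have $x\cdot\Lambda'=(a/b)\Z$ with $b\mid(a,i)$, and $\Lambda'_1=\Lambda'\cap x^\perp$ contains $\Lambda\cap x^\perp$ with index $i/b$. Fix $x_0\in\Lambda$ with $x\cdot x_0=a$. Then $\Lambda'=\Lambda_1'+\Z(x_0+y)/b$ for some $y\in\Lambda_1'/b\Lambda_1'$. So each $b$ accounts for $O(b^2(i/b)^{1+\eps})$ overlattices.
\end{proof}

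In dimension five the prime $2$ is exceptional, for the following reason:
\begin{equation}\label{code}
x,y\in\Z_2^5,\quad |x|^2\equiv|y|^2\equiv 2x\cdot y\equiv0\pmod 4\quad\Longrightarrow\quad x,y\text{ are dependent mod }2.
\end{equation}
Indeed, each of $x,y$ has zero or four odd coordinates, and two distinct sets of four coordinates share exactly three.

\begin{lemma}\label{l2}
Let $\lambda=h^2D$ be even and $Z=Z(3h^2,D)$. Then
\[ \sum_{u\in S_D^*}r_u(3\lambda)+D^{d/2-1}Z^{1-\eps}\lesssim\omega(h)\,\#\V_\lambda. \]
\end{lemma}

\begin{proof}
Let $\Lambda_\lambda$ have Gram matrix $\frac\lambda2\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so that $\#\V_\lambda=R(\Lambda_\lambda)$. This number is positive: take $u=z(1+\mathbf i)$ and $v=z(1+\mathbf j)$, where $z$ is a quaternion with integer coordinates and norm $\lambda/2$. Put $\Pi=\prod_{p>2}\sigma_p(\Lambda_\lambda)$. By (c), we have $\Pi\gtrsim\lambda_\flat^{-\eps}\ge Z^{-2\eps}$. We claim that
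\begin{equation}\label{lower}
\#\V_\lambda\gtrsim\lambda^{d-3}(\lambda_\flat/\lambda)^{1/2}\,\Pi.
\end{equation}
We know that $\#\V_\lambda\asymp\lambda^{d-3}\sigma_2(\Lambda_\lambda)\Pi$. For $d\le8$ this is Siegel's formula, and for $d\ge7$ it follows from Raghavan's asymptotic formula \cite{Rag}; see also \cite[Section 6]{AKP}. If $d\ge6$, then $\Z_2^d$ splits off two hyperbolic planes, and every even binary lattice embeds primitively in their sum. So \eqref{lower} follows from (b).

Let $d=5$ and write $\lambda=4^j\lambda'$, where $\lambda'$ is even and $8\nmid\lambda'$. The density $\sigma_2(\Lambda_{\lambda'})$ is positive and takes only finitely many values, so $\#\V_{\lambda'}\gtrsim(\lambda')^2\Pi$. It remains to show that $\#\V_\lambda\ge8^{j-1}\#\V_{\lambda'}$.

Let $H$ be a $4\times4$ Hadamard matrix with first row $\mathbf1=(1,1,1,1)$, and obtain $H'$ by negating that row. Let $B_i$ and $B_i'$ double the $i$th coordinate and act on the other four by $H$ and $H'$, respectively. These maps send $\V_m$ into $\V_{4m}$. Call $i$ admissible for $(u,v)$ if, for $w=u$ or $w=v$, the coordinates of $w$ other than the $i$th have odd sum. In that case the image of $(u,v)$ is nonzero modulo $2$ and determines $i$. The image also determines which of $B_i,B_i'$ was used, because $(H')^{-1}H=H^{-1}H'$ is the map $w\mapsto w-\frac12(\mathbf1\cdot w)\mathbf1$, whose value at such a $w$ is not integral. A pair in $\V_m$ that is nonzero modulo $2$ has at least one admissible index, and at least four if $4\mid m$. Every pair in $\V_{\lambda'}$ is nonzero modulo $2$, so \eqref{lower} follows by iteration.

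Now let $\Lambda$ have Gram matrix $\operatorname{diag}(D,3\lambda)$. It is isometric to $\Lambda_\lambda$ over $\Z_p$ when $p\nmid2h$. By \eqref{prim} and (a), $\sigma_p(\Lambda)\lesssim1$ for all $p$. When $d=5$, \eqref{code} shows that an overlattice of index $2^i$ contributes to $\sigma_2(\Lambda)$ only if $4^{i+1}\nmid D$. Hence $\sigma_2(\Lambda)\lesssim(D_\flat/D)^{1/2}$ in all dimensions, and
\[ \sum_{u\in S_D^*}r_u(3\lambda)\le R(\Lambda)\lesssim h^\eps(\lambda/h)^{d-3}(D_\flat/D)^{1/2}\,\Pi\asymp h^\eps D^{d/2-1}Z\,\Pi. \]
By \eqref{lower}, the last quantity is $O(h^{3-d+\eps}\#\V_\lambda)$ for $d\ge6$ and $O(h^{-1+\eps}h_o^{-1}\#\V_\lambda)$ for $d=5$. Together with the lower bound for $\Pi$, this proves the lemma.
\end{proof}

\subsection{The orthogonal lattices}

We first note that every class $\cC\subseteq S_D^*$ satisfies
\begin{equation}\label{size}
\#\cC\gtrsim D^{d/2-1}.
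\end{equation}
For odd $p$, Witt's theorem shows that $S_D^*$ lies in a single $O_d(\Z_p)$-orbit. If $u,u'\in S_D^*$ are congruent modulo $4$, put $y=(u'+u)/2$ and $z=(u'-u)/2$, choose $a\in\Z_2^d$ with $a\cdot y=1$, and let $B=za^T-az^T$. Then $(1+B)(1-B)^{-1}\in O_d(\Z_2)$ maps $u$ to $u'$. Thus a class is a union of residue classes modulo $4$ in $S_D^*$, and \eqref{size} follows from the classical asymptotic formula for sums of $d\ge5$ squares with congruence conditions.

Let $u\in S_D^*$ and $L=L_u$. Then $\det L=D$, and the dual lattice $L^\vee$ is the orthogonal projection of $\Z^d$ to $u^\perp$. If $\xi$ is the projection of $y\in\Z^d$, put $j(\xi)=y\cdot u\bmod D$. This defines an isomorphism $j:L^\vee/L\to\Z/D\Z$, and
\begin{equation}\label{disc}
D\,\xi\cdot\xi'\in\Z,\qquad D\,\xi\cdot\xi'\equiv-j(\xi)j(\xi')\pmod D.
\end{equation}
When $t^2\mid D$, let $L^{(t)}$ be the unique lattice between $L$ and $L^\vee$ with $[L^{(t)}:L]=t$. By \eqref{disc}, it is integral, and its dual is $\{\xi\in L^\vee:t\mid j(\xi)\}$. Let $\mu(j)$ be the number of residues $j'$ modulo $D$ with $(j')^2\equiv j^2$. Working modulo prime powers, one finds
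\begin{equation}\label{mu}
\mu(j)\lesssim D^\eps\max\{t:t^2\mid D,\ t\mid j\}.
\end{equation}
In statements involving a radius $\delta>0$, we write $X\lessapprox Y$ for $X\lesssim D^\eps(1+\delta)^CY$, where $C$ depends only on $d$.

\begin{lemma}\label{l3}
Let $n_u(j)$ be the number of $\xi\in L_u^\vee$ with $0<|\xi|\le\delta$ and $j(\xi)=j$. Then
\[ n_u(j)\lessapprox1,\qquad\sum_j\mu(j)n_u(j)\lessapprox\delta D^{1/2},\qquad\E_\cC\, n_u(j)\lessapprox D^{-1/2}. \]
\end{lemma}

\begin{proof}
The first bound holds because the cosets of $L_u$ are $1$-separated.

An integral lattice $M$ has successive minima $m_i\ge1$ with product $\asymp(\det M)^{1/2}$, and those of its dual are $\asymp1/m_i$. So $M^\vee$ has $O(\prod_i(1+\delta m_i))$ nonzero vectors of length at most $\delta$, and has none unless $\delta\max_i m_i\gtrsim1$. Their number is therefore $\lessapprox\delta(\det M)^{1/2}$. Applying this to each $L_u^{(t)}$ and using \eqref{mu}, we get the second bound.

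For the third, take $0\le j<D$. Each $\xi$ counted lifts to $y=\xi+ju/D\in\Z^d$. We have $u\cdot y=j$ and $|y|^2=|\xi|^2+j^2/D$. Hence there are $\lessapprox1$ possible Gram matrices for $u,y$, each with determinant $D|\xi|^2\in(0,D\delta^2]$. Now apply Lemma \ref{l1}(ii) and \eqref{size}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{s3}

In this section and the next, we fix $s=11/2$ if $d=5$ and $s=3d$ if $d\ge6$. The following proposition is proved in Section \ref{s4}.

\begin{prop}\label{p1}
Let $\eta_1>0$. Suppose that functions $w_D:S_D\to[0,\infty)$, $D\in\mathbb N$, satisfy
\[ D^{1-d/2}\sum_{u\in S_D}w_D(u)^s\le C_1D_\flat^{-\eta_1}. \]
Then there is a $p_1=p_1(d,\eta_1)<p_d$ such that the operator
\[ f\mapsto\sup_DD^{1-d/2}\sum_{u\in S_D:\ w_D(u)>1}w_D(u)|f(x-u)| \]
is bounded on $\ell^p$ for all $p>p_1$, with a bound depending only on $d,p,\eta_1,C_1$.
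\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write a pair in $\V_\lambda$ as $(hu,v)$, where $\lambda=h^2D$ and $u\in S_D^*$. Then $2v-hu$ lies in $L_u$ and has squared length $3\lambda$. Hence
\[ |T_\lambda(f,1)(x)|\le\sum_{h^2D=\lambda}\ \sum_{u\in S_D^*}\frac{r_u(3\lambda)}{\#\V_\lambda}|f(x-hu)|. \]
Take $\eta$ from Theorem \ref{thm2} and $Z=Z(3h^2,D)$. For $u$ in a class $\cC$, put
\[ w_{h,D}(u)=Z^{\eta/2-1}\big|r_u(3\lambda)-\E_\cC\, r_u(3\lambda)\big|, \]
and set $w_{h,D}(u)=0$ when $u$ is not primitive or $h^2D$ is odd. Lemma \ref{l2} and \eqref{size} give
\[ \frac{r_u(3\lambda)}{\#\V_\lambda}\lesssim\omega(h)D^{1-d/2}\big(1+w_{h,D}(u)\big). \]
So the pointwise inequality holds with $E^*=\sum_h\omega(h)E_h^*$, where
\[ E_h^*f(x)=\sup_DD^{1-d/2}\sum_{u\in S_D:\ w_{h,D}(u)>1}w_{h,D}(u)|f(x-hu)|. \]
Since $Z\ge D_\flat^{1/2}$, Theorem \ref{thm2} shows that these weights satisfy the hypothesis of Proposition \ref{p1} with $\eta_1=s\eta/4$, uniformly in $h$. Applying the proposition on each coset of $h\Z^d$, we see that the $E_h^*$ are uniformly bounded on $\ell^p$ for $p>p_1$.
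\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and its corollary]
We have $T^*(f,g)\le\|g\|_\infty T^*(|f|,1)$. On each coset of $h\Z^d$, the operator $A_h^*$ is the spherical maximal operator. The strong bounds therefore follow from Theorem \ref{thm3} and \cite{MSW}. Since $\ell^{p_d,\infty}$ is normable, the weak bound follows in the same way from \cite[Theorem 1.1]{LL}. This is our only use of that theorem; with \cite{Ion} in its place one gets restricted weak type.

For the converse, let $f$ be the indicator function of the origin. Then $T_\lambda(f,1)$ is a probability measure on $S_\lambda$, so by H\"older's inequality
\[ \|T^*(f,1)\|_p^p\ge\sum_{\lambda:\ \V_\lambda\ne\varnothing}(\#S_\lambda)^{1-p}. \]
For $d\ge5$ the series diverges when $p\le p_d$. For $d=3,4$ it diverges for all finite $p$, because $\V_\lambda\neq\varnothing$ and $\#S_\lambda\le24$ when $\lambda=2\cdot4^j$.

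In the corollary we may increase $p$ and $q$ until $\frac1p+\frac1q=\frac1r$, and we may assume both are finite. Then we use Theorem \ref{thm1} and the bound
\[ T^*(f,g)\le T^*(|f|^{p/r},1)^{r/p}\,T^*(|g|^{q/r},1)^{r/q}.\qedhere \]
\end{proof}

\section{Weighted spherical averages}\label{s4}

Proposition \ref{p1} rests on the following estimate for large spheres. We use a splitting into low and high parts as in \cite{Ion}. The treatment of the Ramanujan sums, including the absorption of their value at zero, follows Kesler, Lacey and Mena \cite{KLM}. For $d=5$ we also group frequencies by their exact denominators, a device that appears in \cite{LL} as well.

\begin{prop}\label{p2}
Let $\nu=\frac12$ if $d=5$ and $\nu=1$ if $d\ge6$. For finite $F\subset\Z^d$, $N\ge1$ and $0<\alpha\le1$,
\[ \#\Big\{x:\sup_{\lambda\ge N^2}A_\lambda\mathbf1_F(x)>\alpha\Big\}\lesssim(N/\alpha)^\eps\big(N^\nu\alpha^{-1}+N^{4-d}\alpha^{-2}\big)\#F. \]
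\end{prop}

\subsection{Proof of Proposition \ref{p2}}

Let $c_q$ be the Ramanujan sum. For $\beta\in q^{-1}\Z^d$, put
\begin{equation}\label{kloos}
G_q(\lambda;\beta)=q^{-d}\sum_{x\bmod q}c_q(|x|^2-\lambda)e(\beta\cdot x)=\sum_{\substack{a\bmod q\\(a,q)=1}}e(-a\lambda/q)g(a/q;\beta).
\end{equation}
The normalized Gauss sums $g(a/q;\beta)$ are $O(q^{-d/2})$ and do not depend on $\lambda$. Split the Fourier transform of the normalized measure on the unit sphere into smooth dyadic pieces $\widehat{\kappa_K}$, $K=1,2,4,\dots$, supported in $|\xi|\le2K$. Then $|\kappa_K(x)|\lesssim K(1+|x|)^{-d-1}$, and the maximal function over all dilates of $\kappa_K$ has norm $O(K^{1-d/2})$ on $L^2(\mathbb R^d)$; see \cite[Chapter XI]{Ste}.

The approximation formula of \cite[Proposition 4.1]{MSW}, summed over dyadic ranges, states that
\begin{equation}\label{msw}
A_\lambda=\sum_{q,K}M_\lambda^{q,K}+\mathcal E_\lambda,\qquad\Big\|\sup_{\lambda\ge N^2}|\mathcal E_\lambda f|\Big\|_2\lesssim N^{2-d/2}\|f\|_2,
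\end{equation}
where $M_\lambda^{q,K}$ has the multiplier
\begin{equation}\label{mult}
C_d\sum_{\beta\in q^{-1}\Z^d}G_q(\lambda;\beta)\,\Phi(q(\xi-\beta))\,\widehat{\kappa_K}(\lambda^{1/2}(\xi-\beta)).
\end{equation}
Here $\Phi$ is smooth, equals $1$ on $[-\frac18,\frac18]^d$, and vanishes outside $[-\frac14,\frac14]^d$. If $G_q$ is replaced by $1$, the sampling principle \cite[Corollary 2.1]{MSW} bounds the $\ell^2$-norm of the corresponding maximal operator by $O(K^{1-d/2})$. The terms of \eqref{mult} have disjoint supports, so for each $a$ the Gauss sums may be applied first, as a bounded multiplier. Therefore
\begin{equation}\label{basic}
\Big\|\sup_\lambda|M_\lambda^{q,K}f|\Big\|_2\lesssim(qK)^{1-d/2}\|f\|_2.
\end{equation}

\emph{The low part.} Let $H=cN^\nu$, with $c>0$ small, and put $\mathcal L_\lambda=\sum_{qK\le H}M_\lambda^{q,K}$. When $\lambda\ge N^2$ the cutoff $\Phi$ is redundant in these terms, and $\mathcal L_\lambda$ has the kernel
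\[ C_d\lambda^{-d/2}\sum_{qK\le H}c_q(|x|^2-\lambda)\kappa_K(\lambda^{-1/2}x). \]
On $S_\lambda$ this is $O(H^2\lambda^{-d/2})$, hence at most $\frac12\lambda^{1-d/2}$ in absolute value. Let $\tau_H(n)$ count the positive divisors of $n$ not exceeding $H$. For $Q\le H$ we have $\sum_{q\le Q}|c_q(n)|\le\sum_{q\le Q}(q,n)\le Q\tau_H(n)$. So off $S_\lambda$ the kernel is
\[ \lesssim N^{\nu+\eps}\,\tau_H(|x|^2-\lambda)\,\lambda^{-d/2}(1+\lambda^{-1/2}|x|)^{-d-1}. \]
For fixed $l\in\mathbb N$ and $Y^2\ge\lambda$,
\[ \sum_{|x|\le Y,\ x\notin S_\lambda}\tau_H(|x|^2-\lambda)^l\lesssim Y^{d-2}\sum_{1\le n\le Y^2}\tau_H(n)^l\le Y^d\sum_{t_1,\dots,t_l\le H}\frac1{\operatorname{lcm}(t_1,\dots,t_l)}\lesssim Y^dN^\eps. \]
We apply H\"older's inequality on dyadic annuli and move the contribution of $S_\lambda$ to the left side. With $\mathcal M$ the Hardy--Littlewood maximal operator, this gives
\[ A_\lambda\mathbf1_F\lesssim N^{\nu+\eps}(\mathcal M\mathbf1_F)^{1-1/l}+|(A_\lambda-\mathcal L_\lambda)\mathbf1_F|. \]
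For large $l$, the first term is acceptable by the weak $(1,1)$ bound for $\mathcal M$.

\emph{The high part.} By Chebyshev's inequality and \eqref{msw}, it remains to prove that
\begin{equation}\label{high}
\sum_{qK>H}\Big\|\sup_{\lambda\ge N^2}|M_\lambda^{q,K}f|\Big\|_2\lesssim N^{2-d/2+\eps}\|f\|_2.
\end{equation}
For $d\ge6$ this follows from \eqref{basic}. For $d=5$, \eqref{basic} handles the terms with $q>N$. For the others it suffices to sum the following bound over dyadic $Q\le N$ and $K$ with $2QK>H$:
\begin{equation}\label{block}
\sum_{Q\le q<2Q}\Big\|\sup_{\lambda\ge N^2}|M_\lambda^{q,K}f|\Big\|_2\lesssim Q^{-1+\eps}K^{-3/2}(1+Q^2K/N)^{1/2}\|f\|_2.
\end{equation}

To prove \eqref{block}, split \eqref{mult} according to the exact denominator $q'\mid q$ of $\beta$. The part with a given $q'$ sees only $f_{q'}$, where $\widehat{f_{q'}}$ is the restriction of $\widehat f$ to the $2K/N$-neighborhood of the points with exact denominator $q'$. Write $q=q_1q_2$, where $q_2$ is the product of the odd primes that divide $q$ exactly once and do not divide $q'$. The Chinese remainder theorem gives $G_q(\lambda;\beta)=G_{q_2}(\lambda;0)G_{q_1}(\lambda;\beta)$. For odd primes $p$,
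\[ |G_p(\lambda;0)|=p^{-5/2}\bigg|\sum_{a\bmod p}\Big(\frac ap\Big)e(-a\lambda/p)\bigg|\le p^{-2}. \]
Expanding $G_{q_1}$ by \eqref{kloos} and arguing as for \eqref{basic}, we find that this part contributes $O(q_2^{-2}q_1^{-3/2}K^{-3/2}\|f_{q'}\|_2)$.

Write $q_1=q't$. Every prime factor of $t$ divides $2q'$ or occurs in $t$ at least twice, so $\sum_{t<2Q}t^{-1/2}\lesssim Q^\eps$ over such $t$. Also $\sum_{q_2\ge Q/q_1}q_2^{-2}\lesssim q_1/Q$. Hence the left side of \eqref{block} is
\[ \lesssim Q^{-1+\eps}K^{-3/2}\sum_{q'<2Q}(q')^{-1/2}\|f_{q'}\|_2\lesssim Q^{-1+2\eps}K^{-3/2}\Big(\sum_{q'<2Q}\|f_{q'}\|_2^2\Big)^{1/2}. \]
Suppose that $\xi$ is within $2K/N$ of a point $b/q'$ of exact denominator $q'$ for at least two values $q'<2Q$. Two of these points differ in some coordinate $i$. All the pairs $(q',b_i)$ lie in the parallelogram $|x|\le2Q$, $|y-\xi_ix|\le4QK/N$. It contains two independent lattice points, so its number of lattice points is at most a constant times its area. Thus the supports of the $\widehat{f_{q'}}$ overlap $O(1+Q^2K/N)$ times, and \eqref{block} follows. \qed

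\subsection{Proof of Proposition \ref{p1}}

For dyadic $W,X\ge1$, let
\[ Bf(x)=c\sup_{D:\ X\le D_\flat<2X}D^{1-d/2}\sum_{u\in S_D:\ W<w_D(u)\le2W}|f(x-u)|,\qquad\rho=W^{-s}X^{-\eta_1}. \]
We choose the constant $c\in(0,1]$ so that each of these averages has mass at most $\rho$. Then $B$ has norm at most $\rho$ on $\ell^\infty$.

Let $0<\alpha\le\rho$, and let $\gamma>0$ be small. The number of $D<N^2$ in the supremum is $\lesssim\min(N^2,X\log2N)\lesssim X^{2\gamma}N^{2-3\gamma}$. We use the $\ell^1$-bound for these $D$ and Proposition \ref{p2} for the rest:
\begin{equation}\label{level}
\frac{\#\{B\mathbf1_F>\alpha\}}{\#F}\lesssim X^{2\gamma}N^{2-3\gamma}\rho\alpha^{-1}+(N/\alpha)^\eps\big(N^\nu\alpha^{-1}+N^{4-d}\alpha^{-2}\big).
\end{equation}
Put $(\theta,b)=(1,\frac13)$ if $d=5$ and $(\theta,b)=(\frac12,\frac1{2(d-2)})$ if $d\ge6$. In both cases $sb>p_d$. The number $N_0=(\rho^\theta\alpha)^{-1/(d-2)}$ lies between $\alpha^{-1/d}$ and $\alpha^{-1}$, and since $\alpha\le\rho\le1$, it satisfies
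\[ N_0^2\rho\alpha^{-1}\le\rho^b\alpha^{-p_d},\qquad N_0^\nu\alpha^{-1}\le\alpha^{b-p_d},\qquad N_0^{4-d}\alpha^{-2}\le\rho^b\alpha^{-p_d}. \]
Taking $N=N_0^{1+\gamma}$ and $\eps$ small in \eqref{level}, we obtain
\[ \#\{B\mathbf1_F>\alpha\}\lesssim X^{2\gamma}\rho^{b-2\gamma}\alpha^{-p_1}\#F,\qquad p_1=p_d-\frac\gamma{2d}. \]
For $\alpha>\rho$ the set is empty. By Marcinkiewicz interpolation with the $\ell^\infty$-bound, $B$ has norm $O(X^{2\gamma}\rho^{(b-2\gamma)/p_d})$ on $\ell^p$ for every $p>p_1$. The operator in the proposition therefore has norm
\[ \lesssim\sum_{W,X}WX^{2\gamma}\big(W^{-s}X^{-\eta_1}\big)^{(b-2\gamma)/p_d}, \]
and this dyadic sum converges when $\gamma$ is small in terms of $d$ and $\eta_1$. \qed

\section{Counting lattice points: Proof of Theorem \ref{thm2} for $d\ge6$}\label{s5}

Fix a class $\cC\subseteq S_D^*$ and write $\E=\E_\cC$. Put
\[ n=d-1,\qquad m=kD,\qquad\phi(u)=r_u(m)-\E\,r_u(m). \]
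In this section and the next, $\|\cdot\|_s$ is the norm in $L^s(\cC)$. Call $b:\Z/D\Z\to[0,\infty)$ \emph{normalized} if $\sum_jb(j)^2/\mu(j)\le1$, and put
\[ \Sigma_{\delta,b}(u)=\sum_{\xi\in L_u^\vee:\ \delta/2<|\xi|\le\delta}b(j(\xi)). \]

\begin{prop}\label{p3}
For $d\ge5$ and $s\ge1$,
\[ \|\phi\|_s\lesssim k^{n/4}D^{n/4-1/2+\eps}\sum_\delta\delta^{2-n/2}\exp(-\delta)\sup_b\|\Sigma_{\delta,b}\|_s, \]
where $\delta\ge D^{-1/2}$ runs over integer powers of $2$, and $b$ over normalized functions.
\end{prop}

\begin{proof}
Let $L=L_u$ and $\theta_L(z)=\sum_{v\in L}e(z|v|^2)$. For $\gamma=\left(\begin{smallmatrix}a&a'\\c&c'\end{smallmatrix}\right)\in SL_2(\Z)$ with $c>0$, Poisson summation on the cosets of $cL$ gives
\begin{equation}\label{theta}
\theta_L(\gamma\tau)=\Big(\frac{c\tau+c'}{2i}\Big)^{n/2}\sum_{\xi\in L^\vee}\rho_\gamma(\xi)e(\tau|\xi|^2/4),
\end{equation}
where
\[ \rho_\gamma(\xi)=D^{-1/2}c^{-n/2}\sum_{x\in L/cL}e\Big(\frac{a|x|^2+\xi\cdot x+c'|\xi|^2/4}c\Big). \]
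This is a function on $\mathcal D=L^\vee/2L$. Up to normalization, it is the row indexed by $0$ in the Weil representation attached to the form $|v|^2$ on $L$, whose level divides $4D$. Consequently, up to a constant of modulus one, $\rho_\gamma$ depends only on the coset $\Gamma_0(4D)\gamma$; see \cite[\S1]{Shi}. Local isometries identify the groups $\mathcal D$ for the various $u\in\cC$ in a way that preserves $j$ and every $\rho_\gamma$. We therefore regard these objects as independent of $u$.

Squaring the Gauss sum and using that $L^\vee/L$ is cyclic, we get $|\rho_\gamma(\xi)|^2\lesssim(c,D)/D$. For $t\mid D$ there are $O(D^{1+\eps}/t)$ cosets with $t\mid c$. Hence
\[ \bigg|\sum_{\gamma\in\Gamma_0(4D)\backslash SL_2(\Z)}\rho_\gamma(\xi)\overline{\rho_\gamma(\xi')}\bigg|\lesssim D^\eps. \]
Right multiplication by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ permutes the cosets and multiplies $\rho_\gamma(\xi)$ by $e(|\xi|^2/4)$. By \eqref{disc}, the last sum thus vanishes unless $j(\xi)^2\equiv j(\xi')^2\pmod D$. It follows that, for all $F:\mathcal D\to\mathbb C$,
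\begin{equation}\label{bessel}
\sum_{\gamma\in\Gamma_0(4D)\backslash SL_2(\Z)}\bigg|\sum_{\xi\in\mathcal D}\rho_\gamma(\xi)F(\xi)\bigg|^2\lesssim D^\eps\sum_{\xi\in\mathcal D}\mu(j(\xi))|F(\xi)|^2.
\end{equation}

Let $\Omega=\{x+iy:0\le x<1,\ \frac1{4m}\le y\le\frac1{2m}\}$. Then
\[ r_u(m)=\frac1{2m}\int_\Omega\theta_L(z)e(-mz)\,\frac{dx\,dy}{y^2}. \]
We write $z=\gamma\tau$ with $\tau$ in the standard fundamental domain $\mathcal F$ and $c>0$. Let $\Gamma_\tau$ be the set of such $\gamma$ with $\gamma\tau\in\Omega$. For $\tau=x+iy$ and $\gamma\in\Gamma_\tau$, we have $|c\tau+c'|^2\le4my$. So \eqref{theta} yields
\begin{equation}\label{dual}
r_u(m)=m^{n/4-1}\int_{\mathcal F}y^{n/4}\sum_{\xi\in L^\vee}P_\tau(\xi)e(\tau|\xi|^2/4)\,\frac{dx\,dy}{y^2},\qquad P_\tau=\sum_{\gamma\in\Gamma_\tau}\beta_\gamma(\tau)\rho_\gamma,
\end{equation}
where the coefficients $\beta_\gamma(\tau)=O(1)$ are independent of $u$.

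The bottom rows of the elements of $\Gamma_\tau$ are distinct primitive vectors in a centered ellipse of area $4\pi m$, so $\#\Gamma_\tau\lesssim m$. The rows that belong to one coset of $\Gamma_0(4D)$ lie in a lattice of index $4D$, and any two of them are independent, so there are $O(k)$ of them. The dual form of \eqref{bessel} now gives
\[ \sum_{\xi\in\mathcal D}\frac{|P_\tau(\xi)|^2}{\mu(j(\xi))}\lesssim kD^\eps\,\#\Gamma_\tau\lesssim k^2D^{1+\eps}. \]
Thus $|P_\tau(\xi)|\lesssim kD^{1/2+\eps}b_\tau(j(\xi))$ for a normalized $b_\tau$ that is independent of $u$.

The term $\xi=0$ in \eqref{dual} is independent of $u$ and does not contribute to $\phi$. All other terms have $|\xi|\ge D^{-1/2}$, by \eqref{disc}. We split them into dyadic shells and use Minkowski's inequality, together with
\[ \int_{\sqrt3/2}^\infty y^{n/4-2}\exp(-y\delta^2/4)\,dy\lesssim\delta^{2-n/2}\exp(-\delta)\log(2D)\qquad(\delta\ge D^{-1/2}).\qedhere \]
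\end{proof}

For normalized $b$, the Cauchy--Schwarz inequality and Lemma \ref{l3} give
\[ \Sigma_{\delta,b}(u)^2\le\sum_j\mu(j)n_u(j)^2\lessapprox\delta D^{1/2},\qquad(\E\,\Sigma_{\delta,b})^2\le\sum_j\mu(j)(\E\,n_u(j))^2\lessapprox\delta. \]
Hence $\|\Sigma_{\delta,b}\|_s\lessapprox\delta^{1/2}D^{1/4-1/(4s)}$. When $n\ge5$ we have $\delta^{(5-n)/2}\le D^{(n-5)/4}$, and Proposition \ref{p3} gives
\[ \|\phi\|_s\lesssim k^{n/4}D^{(n-3)/2-1/(4s)+\eps}. \]
Since $Z=k^{(n-2)/2}D^{(n-3)/2}$ and $n/4<(n-2)/2$, this proves Theorem \ref{thm2} for $d\ge6$. \qed

\section{Counting lattice points: Proof of Theorem \ref{thm2} for $d=5$}\label{s6}

\subsection{Averaging over a genus}

Let $d=5$, and write $r_L(m)$ for the number of vectors of squared length $m$ in a lattice $L$. Fix $u_0\in\cC$, let $G$ be the orthogonal group of the rational space $u_0^\perp$, and let $\mathbb A_f$ denote the finite adeles. Every integral unimodular lattice of rank five is isometric to $\Z^5$. So for $\kappa\in G(\mathbb A_f)$, the pair $(\kappa\Z^5,u_0)$ is isometric to $(\Z^5,u)$ for some $u\in\cC$. This identifies $O_5(\Z)\backslash\cC$ with $G(\Q)\backslash G(\mathbb A_f)/G_0$, where $G_0$ is the stabilizer of $\Z^5$. The Haar measure of a double coset is inversely proportional to the order of the stabilizer of $u$ in $O_5(\Z)$. Thus, for any isometry invariant $\Psi$,
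\begin{equation}\label{genus}
\E\,\Psi(L_u)=\int_{G(\Q)\backslash G(\mathbb A_f)}\Psi(\kappa L_{u_0})\,d\kappa,
\end{equation}
where $d\kappa$ is the invariant probability measure. In other words, $L_u$ runs over its genus with Siegel's weights.

If $t^2\mid D$, then $L_u^{(t)}$ is the orthogonal complement of the primitive vector $u/t$ in the unimodular lattice $\{x\in\Z^5:t\mid x\cdot u\}+\Z u/t$. So it is isometric to $L_{u'}$ for some $u'\in S^*_{D/t^2}$.

Suppose that $4\mid D$. If $v\in L_u$ and $4\mid|v|^2$, then \eqref{code} shows that $v$ or $v+u$ lies in $2\Z^5$. Hence $v/2\in L_u^\vee$, and so $v/2\in L_u^{(2)}$. Since also $2L_u^{(2)}\subseteq L_u$, we get $r_{L_u}(kD)=r_{L_u^{(2)}}(kD/4)$. By \eqref{genus}, we may replace $D$ by $D/4$, and this does not change $Z$.

We therefore assume that $4\nmid D$, so that $Z=kD^{1/2}$. Lemma \ref{l1}(ii) and \eqref{size} give
\begin{equation}\label{mean}
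\E\,r_u(m)\lesssim Z^{1+\eps}.
\end{equation}
By H\"older's inequality, Theorem \ref{thm2} follows from the next two propositions.

\begin{prop}\label{p4}
If $4\nmid D$, then $\|r_u(m)\|_6\lesssim Z^{1+\eps}$.
\end{prop}

\begin{prop}\label{p5}
If $4\nmid D$, then $\|\phi\|_2\lesssim Z^{5/6+\eps}$.
\end{prop}

\subsection{Proof of Proposition \ref{p4}}

\begin{lemma}\label{l4}
Let $D$ be squarefree, let $\mathcal J\subseteq\Z/D\Z$ have $J$ elements, and put
\[ \Xi_u=\{\xi\in L_u^\vee:\delta/2<|\xi|\le\delta,\ j(\xi)\in\mathcal J\}. \]
Then for every integer $H\ge1$,
\[ \#\{u\in S_D^*:\#\Xi_u\ge H\}\lessapprox D^{3/2}J^3H^{-6}. \]
\end{lemma}

\begin{proof}
By Lemma \ref{l3}, we may assume that
\begin{equation}\label{Hbound}
H\lessapprox\min(J,D^{1/2}).
\end{equation}
Consider linearly independent $\xi_1,\dots,\xi_l\in\Xi_u$ with $l\le3$. Let $M_a$ be the intersection of $L_u^\vee$ with the span of $\xi_1,\dots,\xi_a$, with $M_0=0$. Let $\Delta_a$ be its determinant for the integral form $D\,\xi\cdot\xi'$. Put
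\[ i_a=[M_a:M_{a-1}+\Z\xi_a]\quad(a\ge1),\qquad g_a=(i_a,\Delta_{a-1})\quad(a\ge2). \]
The \emph{shape} of the tuple consists of its Gram matrix and the lattice $\{c\in\Q^l:\sum_ac_a\xi_a\in L_u^\vee\}$. We make four observations.

\smallskip
(A) \emph{There are $\lessapprox(D^{1/2}/(i_1\cdots i_l))^{3-l}$ tuples $(u,\xi_1,\dots,\xi_l)$ of a given shape.}

By \eqref{disc}, the shape determines the homomorphism $j$ on $M_l$ up to a sign modulo each prime factor of $D$. So there are $\lessapprox1$ choices for $j$. The preimage of $M_l$ in $\Z^5$ is
\[ \{\xi+tu/D:\xi\in M_l,\ t\equiv j(\xi)\ (\mathrm{mod}\ D)\}. \]
It is a primitive sublattice of rank $l+1$ and determinant at most $D\delta^{2l}/(i_1\cdots i_l)^2$. As an abstract lattice it is determined by the shape and $j$, and its embedding determines the tuple. Now apply Lemma \ref{l1}(i).

\smallskip
(B) \emph{Let $Y>0$. As $u$ varies, the number of shapes with $g_a\le Y$ for $2\le a\le l$ is $\lessapprox J$, $J^2Y$, $J^3Y^3$ for $l=1,2,3$, respectively.}

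By \eqref{disc}, the residues $j(\xi_a)$ determine the Gram matrix up to $\lessapprox1$ choices. The $i_a$ divide $\det(D\,\xi_a\cdot\xi_b)$, so there are $\lessapprox1$ choices for them. Next, $M_a=M_{a-1}+\Z(\xi_a+y)/i_a$ for some $y\in M_{a-1}/i_aM_{a-1}$, and $D(\xi_a+y)\cdot x\equiv0\pmod{i_a}$ for all $x\in M_{a-1}$. This is a system of $a-1$ linear congruences in $a-1$ unknowns with determinant $\Delta_{a-1}$. It has at most $g_a^{a-1}$ solutions $y$.

\smallskip
(C) \emph{Given $u,\xi_1,\dots,\xi_{a-1}$, where $a=2$ or $3$, there are $\lessapprox D^{1/2}/Y$ vectors $\xi_a\in\Xi_u$ outside $M_{a-1}$ with $g_a>Y$.}

For such a vector, the image in $L_u^\vee/M_{a-1}$ is nonzero and divisible by some $g\mid\Delta_{a-1}$ with $g>Y$. There are $\lessapprox1$ such $g$. Realize the quotient by orthogonal projection. Counting along rays shows that at most a proportion $1/g$ of its points in the ball of radius $\delta$ are nonzero multiples of $g$. The lattice $M_{a-1}$ contains $a-1$ independent vectors of length at most $\delta$. Hence, with $V=\delta^{a-1}/\operatorname{covol}(M_{a-1})$, each point of the quotient in that ball has $O(V)$ lifts of length at most $\delta$, and $\gtrsim V$ lifts of length at most $10\delta$. So each $g$ accounts for $O(g^{-1}\#\{\xi\in L_u^\vee:|\xi|\le10\delta\})$ vectors, and Lemma \ref{l3} applies.

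\smallskip
(D) \emph{Given $u$, $\xi_1$, a plane through $0$ and $\xi_1$, and $I>0$, at most $10I+5i_1$ vectors $\xi_2\in\Xi_u$ in that plane are parallel to $\xi_1$ or have $i_1i_2\le I$.}

These vectors lie on at most $2I/i_1+1$ lattice lines parallel to $\xi_1$. On each line the spacing is $|\xi_1|/i_1\ge\delta/(2i_1)$, so each line contains at most $5i_1$ of them.

\smallskip
Choose $Y\lessapprox D^{1/2}/H$ so that the count in (C) is at most $H/4$. For each $u$ with $\#\Xi_u\ge H$, keep exactly $H$ elements of $\Xi_u$. Then at least one of the following cases occurs. We let $U_l$ be the number of $u$ in case $l$.

\emph{Case 1: at least $H/4$ elements have $i_1\ge H/100$.} By (A) and (B), $U_1H\lessapprox JD/H^2$.

\emph{Case 2: Case 1 fails, and a plane through $0$ contains at least $H/2$ elements.} That plane contains at least $H/4$ elements $\xi_1$ with $i_1<H/100$. For each of them, (C) and (D) leave at least $H/10$ independent elements $\xi_2$ with $g_2\le Y$ and $i_1i_2>H/100$. By (A) and (B), $U_2H^2\lessapprox J^2YD^{1/2}/H$.

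\emph{Case 3: no plane through $0$ contains $H/2$ or more elements.} Choosing the vectors in turn and using (C), we find at least $H^3/16$ independent triples with $g_2,g_3\le Y$. By (A) and (B), $U_3H^3\lessapprox J^3Y^3$.

Altogether,
\[ (U_1+U_2+U_3)H^6\lessapprox JDH^3+J^2DH^2+J^3D^{3/2}, \]
and the lemma follows from \eqref{Hbound}.
\end{proof}

Suppose first that $D$ is squarefree. Summing Lemma \ref{l4} over dyadic $H$, we get $\|\#\Xi_u\|_6\lessapprox J^{1/2}$. By \eqref{mu}, a normalized $b$ has $\sum_jb(j)^2\lesssim D^\eps$. Arranging its values in decreasing order, we can split $\Z/D\Z$ into $O(\log2D)$ sets $\mathcal J_i$ with $\#\mathcal J_i\le2^i$ and $b\lesssim D^\eps2^{-i/2}$ on $\mathcal J_i$. Hence $\|\Sigma_{\delta,b}\|_6\lessapprox1$. Proposition \ref{p3} gives $\|\phi\|_6\lesssim kD^{1/2+\eps}$, and \eqref{mean} completes this case.

In general, write $D=t^2D_0$ with $t$ odd and $D_0$ squarefree, and let $L=L_{u_0}$. Let $p$ be a prime with $p^a\,\|\,t$, $a\ge1$. Since $L^\vee/L$ is cyclic,
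\[ L\otimes\Z_p=M\perp\Z_pz,\qquad L^{(t)}\otimes\Z_p=M\perp\Z_pp^{-a}z, \]
where $M$ is unimodular of rank three and $|z|^2\in D\Z_p^\times$. Up to scaling the form by a unit, $M$ is the lattice of trace-zero endomorphisms of $\Z_p^2$ with the determinant form.

Let $v\in L$ have $|v|^2=m$, and let $x$ be its component in $M$. Then $p^{2a}\mid|x|^2$, so $x'=p^{-a}x$ has $(x')^2\in\Z_p$ and preserves the lattice $\Gamma=\Z_p^2+x'\Z_p^2$. As $\Z_p^2\subseteq\Gamma\subseteq p^{-a}\Z_p^2$, there are at most $1+(p+1)(1+p+\dots+p^{a-1})\le2p^a$ possibilities for $\Gamma$ up to scaling. The trace-zero endomorphisms of each $\Gamma$ form a lattice isometric to $M$.

Combining the primes $p\mid t$, we obtain $O(t^{1+\eps})$ elements $\kappa_i\in G(\mathbb A_f)$ such that every such $v/t$ lies in some $\kappa_iL^{(t)}$. The argument was local, so for every $\kappa\in G(\mathbb A_f)$,
\[ r_{\kappa L}(kD)\le\sum_ir_{\kappa\kappa_iL^{(t)}}(kD_0). \]
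By \eqref{genus}, the invariance of $d\kappa$ and the squarefree case,
\[ \|r_u(kD)\|_6\lesssim t^{1+\eps}(kD_0^{1/2})^{1+\eps}=Z^{1+\eps}. \]
This proves Proposition \ref{p4}. \qed

\subsection{Proof of Proposition \ref{p5}}

Choose a prime $p>10$ with $p\nmid m$ and $p\asymp Z^{1/3}$. This is possible because $m\le Z^2$ has at most six prime factors exceeding $Z^{1/3}$. We regard $r=r_L(m)$ and $\phi$ as functions of $L$ in the genus.

\emph{Congruent pairs.} Let $P(L)$ count the pairs $v,v'\in L$ with $|v|^2=|v'|^2=m$ and $v\equiv v'\pmod{pL}$. If $v\ne v'$, put $z=(v-v')/p$ and $t=|z|^2\le4m/p^2$. Then $v\cdot z=pt/2$, and $v'\neq-v$ because $p\nmid2m$. So $t$ determines the Gram matrix of $u,v,z$, whose determinant lies in $(0,Dmt]$. We apply Lemma \ref{l1}(iii) with $x=u+z$, for which $a\mid(D,t)$. With \eqref{size} and \eqref{mean}, this gives
\begin{equation}\label{pairs}
\E\,P\lesssim Z^{1+\eps}+D^{-3/2}Z^\eps\sum_{1\le t\le4m/p^2}(D,t)(Dmt)^{1/2}\lesssim Z^{2\eps}(Z+Z^2p^{-3})\lesssim Z^{1+2\eps}.
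\end{equation}

\emph{A spectral gap.} Put $\chi=(\frac Dp)$. The space $L/pL$ has $n_p=p^2+1+p(1+\chi)$ isotropic lines $x$. Each defines a Kneser neighbor $L_x$ in the genus of $L$, and $L\cap L_x$ consists of the $v\in L$ with $v\perp x$ modulo $p$. Each vector of $p^{-1}L\setminus L$ of integral squared length lies in exactly one neighbor. The neighbor relation is symmetric with respect to Siegel's weights:
\begin{equation}\label{sym}
\E\sum_x\Psi(L,L_x)=\E\sum_x\Psi(L_x,L)
\end{equation}
for every isometry invariant $\Psi$ of pairs of lattices; see \cite{Eic,Kne}. In particular, $\mathcal N\Psi(L)=\sum_x\Psi(L_x)$ defines a self-adjoint operator.

A vector of $L/pL$ is orthogonal to $p+1$ isotropic lines if it is anisotropic, to $1+p(1+\chi)$ if it is isotropic and nonzero, and to $n_p$ if it is zero. Hence, for $t\ge1$,
\[ \sum_xr_{L_x}(t)=r_L(p^2t)+\chi p\mathbf1_{p\mid t}\,r_L(t)+p^2r_L(t/p^2)+p\,r_L(t). \]
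This is Eichler's relation $\sum_x\theta_{L_x}=(\mathsf T(p^2)+p)\theta_L$, where $\mathsf T(p^2)$ is the Hecke operator in weight $2$, level $4D$ and character $(\frac{4D}\cdot)$. The forms $\theta_L-\E\,\theta_L$ are cuspidal, since the constant terms in \eqref{theta} are the same throughout the genus. On cusp forms the eigenvalues of $\mathsf T(p^2)$ have modulus at most $3p$, by the Ramanujan bound \cite{Del}. The Fourier coefficients of $\theta_L-\E\,\theta_L$, as functions of $L$, therefore span an $\mathcal N$-invariant space on which all eigenvalues have modulus at most $4p$. This space contains $\phi$, so
\begin{equation}\label{gap}
\E(r\,\mathcal N\phi)=\E(\phi\,\mathcal N\phi)\le4p\|\phi\|_2^2.
\end{equation}

\emph{Conclusion.} Each $v\in L$ with $|v|^2=m$ lies in exactly $p+1$ neighbors. By \eqref{sym},
\[ (p+1)\|\phi\|_2^2=(p+1)\E(r\phi)=\E\sum_x\phi(L)r_{L\cap L_x}(m)=\E\sum_x\phi(L_x)r_{L\cap L_x}(m). \]
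Write $\phi(L_x)=n_p^{-1}\mathcal N\phi(L)+\psi_L(x)$, so that $\sum_x\psi_L(x)=0$ and $\E\sum_x\psi_L(x)^2\le n_p\|\phi\|_2^2$. By \eqref{gap}, the first summand contributes at most $\frac12(p+1)\|\phi\|_2^2$. Let $\mathcal Y=\{y\in L/pL:|y|^2\equiv m\}$. Grouping the vectors $v$ by their residues and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
p\|\phi\|_2^2\lesssim(\E\,P)^{1/2}\bigg(\E\sum_{y\in\mathcal Y}\Big(\sum_{x\perp y}\psi_L(x)\Big)^2\bigg)^{1/2}.
\end{equation}
The number of $y\in\mathcal Y$ orthogonal to two isotropic lines $x,x'$ is $p(p-\chi)$ if $x=x'$. It is $0$ if the lines are distinct and orthogonal, which happens for at most $2p$ lines $x'$ when $x$ is given. In all other cases it is $p-\chi$. Since $\psi_L$ has sum zero, we may subtract $p-\chi$ from these counts, and the resulting symmetric matrix has absolute row sums $O(p^2)$. So the last factor in \eqref{cs} is $O(p^2\|\phi\|_2)$. By \eqref{pairs},
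\[ \|\phi\|_2^2\lesssim p^2\,\E\,P\lesssim Z^{5/3+\eps}. \]
This proves Proposition \ref{p5} and completes the proof of Theorem \ref{thm2}. \qed

\section{Final remarks}\label{s7}

The threshold $d\ge7$ proposed in \cite{AKP} does mark a real change: in dimensions five and six one cannot replace $\#\V_\lambda$ by $\lambda^{d-3}$. Let $p\equiv1\pmod4$ be a prime with $p^2\mid\lambda$. The space $\mathbb F_p^d$ has $(p+1)(p^2+1)$ totally isotropic planes if $d=5$, and $(p+1)(p^2+1)(p^2+p+1)$ if $d=6$. Hence $\sigma_p^*(\Lambda_\lambda)$ equals $1+O(p^{-2})$ and $1+p^{-1}+O(p^{-2})$, respectively. For $d=5$, the $p+1$ overlattices of index $p$ add $p^{-1}+O(p^{-2})$ in \eqref{prim}. Taking $\lambda=2\prod p^2$ over such primes up to a large bound, we see that $\lambda^{3-d}\#\V_\lambda$ is unbounded in both dimensions. A positive convolution operator on $\ell^p$ has norm equal to its mass. So, among $d\ge5$, the operator normalized by $\lambda^{d-3}$ is of type $(p,\infty;p)$ exactly when $d\ge7$ and $p>p_d$.

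We have not determined all the triples $(p,q;r)$ for which $T^*$ is bounded. When $q=\infty$, the example in Section \ref{s3} shows that the condition $r>p_d$ in the corollary is necessary. When $p$ and $q$ are both finite, it can be relaxed in high dimensions \cite{CLM}. Our argument uses only the size of the sets $\{v:(u,v)\in\V_\lambda\}$, and it gives no bounds with $r\le p_d$.

\end{document}
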